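\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\newtheorem*{prob*}{\bf Problem}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\numberwithin{equation}{section}

\begin{document}

\title{On the central values of biquadratic zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M06, 11R42, 11M32.}
\keywords{Dedekind zeta function, biquadratic field, moments, quadratic large
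sieve, multiple Dirichlet series}

\begin{abstract}
We prove an asymptotic formula, with a power saving error term, for the sum of
$\zeta_K(1/2)$ over all biquadratic fields $K$ of discriminant at most $X$.
Chinta obtained a weighted mean value of this kind from a multiple Dirichlet
series of type $A_3$ extended to type $A_5$. The sum over fields is attached
to the affine diagram $\widetilde{A}_5$, whose Weyl group is infinite. Our main
tool is an operator norm bound for matrices of central values. We also use it
to find arbitrarily large sets of primes, any two of which generate a
biquadratic field with $\zeta_K(1/2)\neq 0$. All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
A number field is \emph{biquadratic} if it is Galois over $\mathbb{Q}$ with
group $(\mathbb{Z}/2\mathbb{Z})^2$. Work of Chinta \cite{Ch} leaves open the
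following

\begin{prob*}
Find an asymptotic formula, as $X\to\infty$, for
\begin{equation}\label{moment}
M(X):=\sum_{\substack{K\text{ biquadratic}\\ \disc K\le X}}\zeta_K(1/2).
\end{equation}
\end{prob*}

For quadratic fields the corresponding problem was solved by Jutila \cite{Ju},
who also evaluated the second moment. The third moment is due to Soundararajan
\cite{So}, and was treated with multiple Dirichlet series by Diaconu, Goldfeld
and Hoffstein \cite{DGH}.

The zeta function of a biquadratic field is the product of $\zeta(s)$ and three
quadratic Dirichlet $L$-functions. Chinta constructed a multiple Dirichlet
series of type $A_5$ from such products. He deduced an asymptotic formula for
the central values attached to $\mathbb{Q}(\sqrt{d_1},\sqrt{d_2})$, ordered by
$d_1d_2$. His sum carries the correction factors that the functional equations
require, and it runs over pairs of integers that need not be squarefree or
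coprime. It therefore does not determine \eqref{moment}.

We solve the problem with a power saving. For a prime $p$ put
\begin{equation}\label{ep}
\mathfrak{e}_p:=1+\frac{1}{p^{3/2}}+\frac{3}{p}\Big(1-\frac1p\Big)^2
\quad (p>2),\qquad
\mathfrak{e}_2:=1+\frac{1}{2^{3/2}}+\frac{27}{64}.
\end{equation}

\begin{theorem}\label{mainthm}
There is an absolute constant $\delta>0$ and a polynomial $P$ of degree $5$
such that
\begin{equation*}
M(X)=X^{1/2}P(\log X)+O(X^{1/2-\delta}).
\end{equation*}
The leading coefficient of $P$ is
\begin{equation*}
\frac{7\,\zeta(1/2)}{92160}\prod_p\Big(1-\frac1p\Big)^3\mathfrak{e}_p.
\end{equation*}
\end{theorem}

\begin{remark*}
~\begin{itemize}
\item The number of fields in \eqref{moment} is asymptotic to
\[
\frac{23}{960}X^{1/2}(\log X)^2\prod_p\Big(1-\frac1p\Big)^3\Big(1+\frac3p\Big).
\]
This is due to Baily \cite{Ba}, with a correction by M\"aki; see
\cite[Theorem~5]{GW}. Hence the average of $\zeta_K(1/2)$ is asymptotic to
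\[
\frac{7\,\zeta(1/2)}{2208}(\log X)^3\prod_p\frac{\mathfrak{e}_p}{1+3/p}.
\]
\item The Dynkin diagram attached to \eqref{moment} is affine (see
Section~\ref{sketch}). So is the diagram for the fourth moment of quadratic
Dirichlet $L$-functions. That moment was evaluated by Shen and Stucky \cite{SS},
building on work of Li \cite{Li}, with a logarithmic saving.
\item The constant $\delta$ is effective but small, and we do not optimise it.
We do not give closed formulas for the lower order coefficients of $P$.
\end{itemize}
\end{remark*}

The same proof gives an unweighted formula in Chinta's ordering. Fundamental
discriminants are understood to be different from $1$.

\begin{theorem}\label{pairthm}
There is an absolute constant $\delta>0$ and a polynomial $P^*$ of degree $4$
such that
\begin{equation*}
\sum_{|D_1D_2|\le Y}\zeta_{\mathbb{Q}(\sqrt{D_1},\sqrt{D_2})}(1/2)
=YP^*(\log Y)+O(Y^{1-\delta}),
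\end{equation*}
where the sum is over ordered pairs of coprime fundamental discriminants. The
leading coefficient of $P^*$ is
\begin{equation*}
\frac{\zeta(1/2)}{48}\prod_p\Big(1-\frac1p\Big)^2
\Big(1+\frac{1}{p^{3/2}}+\frac2p\Big(1-\frac1p\Big)^2\Big).
\end{equation*}
\end{theorem}

Our bilinear estimate also gives simultaneous non-vanishing for arbitrarily
many interlocking fields.

\begin{theorem}\label{cliquethm}
Let $k\ge2$, let $\varepsilon>0$, and let $X$ be large in terms of $k$ and
$\varepsilon$. There are at least $X^{k-\varepsilon}$ sets of $k$ primes
$p_1<\dots<p_k\le X$ such that
\begin{equation*}
\zeta_{\mathbb{Q}(\sqrt{p_i},\sqrt{p_j})}(1/2)\neq0
\quad\text{for all}\quad 1\le i<j\le k.
\end{equation*}
\end{theorem}

This concerns $k(k+1)/2$ quadratic $L$-functions in a family with $k$
parameters. A non-vanishing proportion such as Soundararajan's $7/8$ \cite{So}
cannot give it by itself, since a graph of edge density $7/8$ need not contain
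a complete graph on nine vertices.

\subsection{Heuristics and outline}\label{sketch}
In this sketch we disregard signs and the prime $2$. The quadratic subfields of
$K$ then have conductors $bc$, $ca$ and $ab$, where $abc$ is squarefree and
$\disc K=(abc)^2$. With $Y=X^{1/2}$, the approximate functional equation turns
\eqref{moment} into
\begin{equation}\label{hexagon}
\sum_{abc\le Y}\ \sum_{n_1\le\sqrt{bc}}\ \sum_{n_2\le\sqrt{ca}}\
\sum_{n_3\le\sqrt{ab}}\frac{1}{\sqrt{n_1n_2n_3}}
\Big(\frac{n_1}{bc}\Big)\Big(\frac{n_2}{ca}\Big)\Big(\frac{n_3}{ab}\Big).
\end{equation}
Join two variables when they occur on opposite sides of a Jacobi symbol. The
result is a hexagon, which is the affine diagram $\widetilde{A}_5$. Setting
$c=1$ removes a vertex and leaves Chinta's diagram $A_5$.

Suppose that $a$, $b$ and $c$ all have size $Y^{1/3}$. Then all six sums have
length $Y^{1/3}$, and Poisson summation in any one of them returns a sum of the
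same length. Even square root cancellation in each of $a$, $b$ and $c$ would
bound the off-diagonal terms only by $Y^{1+\varepsilon}$.

We instead read \eqref{hexagon} as the trace of a product of three matrices,
one of which has entries $L(1/2,(\frac{\cdot}{ab}))$. Each $n_3$ contributes
essentially a matrix of rank one. By Heath-Brown's quadratic large sieve
\cite{HB}, the $n_3$ with large squarefree part contribute little in operator
norm, although their contribution to a typical entry is not small. This lets us
shorten the three $L$-functions one at a time, as in the counting lemma for
quasirandom graphs \cite{CGW}. The P\'olya--Vinogradov inequality then isolates
the diagonal.

If $a\ge b\ge c$, this argument saves only a power of $b$. When $b$ and $c$ are
very small we fix them, and the sum over $a$ becomes a twisted second moment.
Here Poisson summation is effective, as in \cite{So}. We apply it in the form of
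a functional equation for a double Dirichlet series, a point of view found in
\cite{Bl,Ce}. Any polynomial dependence on $b$ and $c$ is acceptable. We join
the two estimates with the three lines theorem, which spares us from matching
their main terms. A similar interpolation sieves to squarefree $a$, in the
spirit of \cite{DGH}.

Section~\ref{prelim} collects standard facts. Section~\ref{bilinear} proves the
operator norm bound and applies it to \eqref{hexagon}. Section~\ref{poisson}
treats the sum over the longest variable, and Section~\ref{diagonal} evaluates
the diagonal. The theorems are proved in Section~\ref{endgame}.

\section*{Conventions}
Implied constants may depend on $\varepsilon$, a small positive number whose
value can change from line to line. We write $a\sim A$ for $A\le a<2A$. The
symbol $\flat$ restricts a sum to positive squarefree integers. A superscript
$(k)$ on an $L$-function removes the Euler factors at the primes dividing $k$.
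The norm $\|\cdot\|$ is the $\ell^2$ norm.

\section{Preliminaries}\label{prelim}

\subsection{Real characters and biquadratic fields}
The trivial character counts as a real primitive character of conductor $1$.
For a real primitive character $\chi$, let $q(\chi)$ be its conductor, and
define its parity $\fa\in\{0,1\}$ by $\chi(-1)=(-1)^{\fa}$. For odd $d\ge1$ let
$\chi_d(n)=(\frac nd)$ be the Jacobi symbol. Let $\Psi$ be the set of the four
real primitive characters of conductors $1,4,8,8$, and let $\psi_{-4}$ be the
one of conductor $4$. Every real primitive character is uniquely of the form
$\psi\chi_d$, with $\psi\in\Psi$ and $d$ odd and squarefree. Its conductor is
$q(\psi)d$.

Let $\mathcal{T}$ be the set of ordered triples $\bxi=(\xi_1,\xi_2,\xi_3)$ of
real primitive characters whose product is principal. Each has a unique
expression
\begin{equation}\label{param}
\xi_1=\psi_1\chi_{bc},\qquad \xi_2=\psi_2\chi_{ca},\qquad
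\xi_3=\psi_3\chi_{ab},\qquad \mu^2(2abc)=1,
\end{equation}
where $\bpsi=(\psi_1,\psi_2,\psi_3)$ is one of the $16$ elements of
$\mathcal{T}\cap\Psi^3$. This parametrisation respects simultaneous
permutations of $\bxi$, $\bpsi$ and $(a,b,c)$. Let $q_i$ and $\fa_i$ be the
conductor and parity of $\xi_i$, and put
\begin{equation*}
m(\bxi):=(q_1q_2q_3)^{1/2}=m(\bpsi)\,abc,\qquad
\mathcal{L}(\bxi):=\prod_{i=1}^3L(1/2,\xi_i).
\end{equation*}
Here $m(\bpsi)\in\{1,4,8,16\}$. Each integer $m$ is the value of $m(\bxi)$ for
$O(m^{\varepsilon})$ triples.

Call $\bxi$ \emph{degenerate} if some $\xi_i$ is trivial. Each biquadratic
field $K$ corresponds to exactly six non-degenerate triples, and for these
\begin{equation}\label{dictionary}
\disc K=m(\bxi)^2,\qquad \zeta_K(1/2)=\zeta(1/2)\mathcal{L}(\bxi).
\end{equation}

\subsection{Character sums}
We use two theorems of Heath-Brown \cite[Theorems~1 and~2]{HB}. The first is
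the quadratic large sieve
\begin{equation}\label{sieve}
\sumf_{\substack{d\le D\\ d\text{ odd}}}
\Big|\sumf_{r\le R}x_r\chi_d(r)\Big|^2\ll (DR)^{\varepsilon}(D+R)\|x\|^2 .
\end{equation}
It is stated there for odd $r$, and even $r$ are included by extracting the
factor $\chi_d(2)$. By duality the same bound holds for the transposed matrix.
The second gives, for fixed $1/2\le\sigma\le3/4$,
\begin{equation}\label{fourth}
\sum_{\substack{\chi\text{ real primitive}\\ q(\chi)\le D}}
|L(\sigma+it,\chi)|^4\ll \big(D(1+|t|)\big)^{1+\varepsilon}.
\end{equation}

Cauchy--Schwarz gives
$|\sum f_1(b,c)f_2(c,a)f_3(a,b)|\le\|f_1\|\|f_2\|\|f_3\|$. We apply this on
dyadic boxes with $f_i=L(1/2,\xi_i)^2$. By \eqref{fourth} and the divisor bound,
\begin{equation}\label{Lsquare}
\sum_{\substack{\bxi\in\mathcal{T}\\ m(\bxi)\le Y}}\mathcal{L}(\bxi)^2
\ll Y^{1+\varepsilon}.
\end{equation}

\begin{lemma}\label{PV}
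Let $r>1$ be squarefree, $g\ge1$, and $\nu$ odd. For any interval
$I\subset[1,2A]$,
\begin{equation*}
\sumf_{\substack{a\in I,\ (a,g)=1\\ a\equiv\nu\ (4)}}\chi_a(r)
\ll A^{1/2}r^{1/4}(gr)^{\varepsilon}.
\end{equation*}
\end{lemma}

\begin{proof}
After detecting the congruence, we have to sum the characters
$a\mapsto(\frac{\pm r}{a})$ over odd $a$. Both are non-principal modulo $4r$.
By P\'olya--Vinogradov and M\"obius inversion, their sums over the integers
coprime to $g$ in any interval are $O(r^{1/2}(gr)^{\varepsilon})$. Inserting
$\mu^2(a)=\sum_{k^2\mid a}\mu(k)$ gives the bound
$\sum_k\min(A/k^2,r^{1/2}(gr)^{\varepsilon})$, which suffices.
\end{proof}

\subsection{Dirichlet $L$-functions}
Put
\begin{equation*}
\gamma_{\fa}(s):=\pi^{-s/2}
\frac{\Gamma(\frac14+\frac{\fa+s}{2})}{\Gamma(\frac14+\frac{\fa}{2})},\qquad
V_{\fa}(y):=\frac{1}{2\pi i}\int_{(1)}\gamma_{\fa}(s)y^{-s}\frac{ds}{s}
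=\frac{\Gamma(\frac14+\frac{\fa}{2},\pi y^2)}{\Gamma(\frac14+\frac{\fa}{2})}.
\end{equation*}
The last expression is an incomplete gamma function. Thus $V_{\fa}$ is positive
and decreasing, and $V_{\fa}(y)\ll e^{-y}$.

Let $\chi$ be a non-trivial real primitive character of conductor $q$ and
parity $\fa$. Its root number is $1$, so the approximate functional equation
\cite[Theorem~5.3]{IK} reads
$L(1/2,\chi)=2\sum_n\chi(n)n^{-1/2}V_{\fa}(n/\sqrt q)$. We group the terms by
the squarefree part of $n$. For $1\le R\le\infty$ define
\begin{equation}\label{LR}
L_R(\chi):=\sumf_{r\le R}\frac{\chi(r)}{\sqrt r}\rho(r,\chi),\qquad
\rho(r,\chi):=2\sum_{(\ell,q)=1}\frac1\ell
V_{\fa}\Big(\frac{r\ell^2}{\sqrt q}\Big).
\end{equation}
Then $L_\infty(\chi)=L(1/2,\chi)$. For any $\sigma>0$,
\begin{equation}\label{rhoint}
\rho(r,\chi)=\frac{1}{\pi i}\int_{(\sigma)}
\gamma_{\fa}(s)\zeta(1+2s)f_s(q)r^{-s}\frac{ds}{s},\qquad
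f_s(q):=q^{s/2}\prod_{p\mid q}(1-p^{-1-2s}).
\end{equation}
The function $f_s$ is multiplicative, and $f_s(q)\ll_\sigma q^{\sigma/2}$ on
this line. In particular $\rho(r,\chi)\ll q^{\varepsilon}$.

Let $g_{\fa}(s):=2s\zeta(1+2s)\gamma_{\fa}(s)$, so that $g_{\fa}(0)=1$. For
every real primitive $\chi$, including the trivial one, put
\begin{equation*}
\rho_0(r,\chi):=\frac{d}{ds}\Big(g_{\fa}(s)f_s(q)r^{-s}\Big)\Big|_{s=0}
\ll(qr)^{\varepsilon}.
\end{equation*}
Moving the contour in \eqref{rhoint} to $\Re s=-1/4$ gives
\begin{equation}\label{rhoasym}
\rho(r,\chi)=\rho_0(r,\chi)+O(r^{1/4}q^{-1/8+\varepsilon}).
\end{equation}

The diagonal approximation to $\mathcal{L}(\bxi)$ is
\begin{equation}\label{hdef}
h(\bxi):=\sumf_{(r,m(\bxi))=1}\frac{1}{r^{3/2}}\prod_{i=1}^3\rho_0(r,\xi_i)
\ll m(\bxi)^{\varepsilon}.
\end{equation}
With $\bpsi$ fixed and $\bxi$ as in \eqref{param}, we write
\begin{equation*}
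E(a,b,c):=\mathcal{L}(\bxi)-h(\bxi)\quad\text{if }\mu^2(2abc)=1,
\end{equation*}
and $E(a,b,c):=0$ otherwise.

\subsection{Two analytic lemmas}

\begin{lemma}\label{threelines}
Let $0<\delta\le1/5$, $\theta>0$ and $\kappa\ge1$, and put
$\delta':=\theta\delta/(8(\kappa+\theta))$. Let $T\ge1$ and $U>0$. Suppose that
$f$ is holomorphic for $\Re w>1-\delta$, and that
\begin{equation*}
|f(w)|\le U(1+|w|)^{\kappa}\times
\begin{cases}
T^{\kappa},& 1-\delta<\Re w\le2,\\
T^{-\theta},& 1+\delta'\le\Re w\le2.
\end{cases}
\end{equation*}
Then $f(w)\ll_\kappa U(1+|w|)^{\kappa}T^{-\theta/2}$ for
$1-\delta'<\Re w\le2$.
\end{lemma}

\begin{proof}
Apply the three lines theorem to $f(w)(1+w)^{-\kappa}$ on the strip
$1-\delta/2\le\Re w\le1+\delta'$. For $\Re w>1-\delta'$ the resulting exponent
of $T$ is at most $-\theta+4(\kappa+\theta)\delta'/\delta=-\theta/2$.
\end{proof}

We call a Dirichlet series $Z(w)$ \emph{$k$-regular} if there are
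$\delta,\kappa>0$ such that $(w-1)^kZ(w)$ continues holomorphically to
$\Re w>1-\delta$ and is $O((1+|w|)^{\kappa})$ for $1-\delta<\Re w\le2$.

\begin{lemma}\label{tauber}
Suppose that $Z(w)=\sum_m z_mm^{-w}$ is $k$-regular and that
$\sum_{m\le Y}|z_m|^2\ll Y^{1+\varepsilon}$. Then, for some $\delta_1>0$,
\begin{equation*}
\sum_{m\le Y}z_m=\operatorname*{Res}_{w=1}\frac{Z(w)Y^w}{w}+O(Y^{1-\delta_1}).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\delta\le1/5$ and that $\kappa$ is an integer. Let
$1\le T\le Y$. Choose a smooth function $0\le W\le1$ that equals $1$ on $(0,1]$,
vanishes on $[1+1/T,\infty)$, and satisfies $W^{(j)}\ll_jT^j$. By
Cauchy--Schwarz, replacing the sharp cutoff with $W(m/Y)$ costs
$O(Y^{1+\varepsilon}T^{-1/2})$. The Mellin transform of $W$ is $1/w+O(1/T)$
near $w=1$, and is $O_j(T^j|w|^{-j})$ for $1/2\le\Re w\le2$. Mellin inversion
and a shift to $\Re w=1-\delta/2$ give the stated residue, with a further error
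$O(Y^{1+\varepsilon}/T+T^{\kappa+2}Y^{1-\delta/2})$. Take $T$ to be a small
power of $Y$.
\end{proof}

\section{Bilinear forms in central values}\label{bilinear}

\subsection{An operator norm bound}

\begin{lemma}\label{meansquare}
Let $\psi\in\Psi$ and $D\ge2$. Uniformly for $1\le R\le\infty$,
\begin{equation*}
\sumf_{\substack{D\le d<4D\\ d\text{ odd}}}|L_R(\psi\chi_d)|^2
\ll D^{1+\varepsilon}.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $d$ modulo $4$, which fixes the parity. By \eqref{rhoint}, Minkowski's
inequality and \eqref{sieve}, the terms with $r\sim S$ and $r\le R$ contribute
\[
\ll(DS)^{\varepsilon}(D+S)^{1/2}(\sqrt D/S)^{\sigma}
\]
to the $\ell^2$ norm over $d$. Take $\sigma=\varepsilon$ if $S\le\sqrt D$ and
$\sigma=2$ otherwise, and sum over dyadic $S$.
\end{proof}

\begin{prop}\label{opnorm}
Let $\psi\in\Psi$, $R\ge1$, and $A\ge B\ge1$ with $A\ge2$. Let $\alpha$ and
$\beta$ be complex sequences supported on the odd squarefree integers $a\sim A$
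and $b\sim B$ respectively. Then
\begin{multline*}
\sum_{(a,b)=1}\alpha_a\beta_b\big(L(1/2,\psi\chi_{ab})-L_R(\psi\chi_{ab})\big)\\
\ll A^{\varepsilon}(AB)^{1/2}
\Big(\frac{1}{R^{1/2}}+\min\Big(\frac{1}{B^{1/2}},\frac{A^{1/2}}{R}\Big)\Big)
\|\alpha\|\|\beta\|.
\end{multline*}
\end{prop}

\begin{proof}
We may fix $a$ and $b$ modulo $4$. Split the range $r>R$ in \eqref{LR} into
blocks $S<r\le2S$, with $S=R,2R,4R,\dots$, and insert \eqref{rhoint}. For
coprime $a$ and $b$,
\[
\chi_{ab}(r)f_s(q(\psi)ab)
=f_s(q(\psi))\cdot\chi_a(r)f_s(a)\cdot\chi_b(r)f_s(b).
\]
After this substitution we remove the condition $(a,b)=1$ by M\"obius
inversion. A block is then bounded by an integral over $\Re s=\sigma$, against
an exponentially decaying weight, of
\[
S^{-1/2-\sigma}\sum_{e\ge1}\ \sumf_{r\le2S}
\Big|\sum_{e\mid a}\alpha_af_s(a)\chi_a(r)\Big|
\Big|\sum_{e\mid b}\beta_bf_s(b)\chi_b(r)\Big|.
\]
Apply Cauchy--Schwarz in $(e,r)$ and the dual form of \eqref{sieve}. Each $a$
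and each $b$ has $O(A^{\varepsilon})$ divisors $e$. With $N:=(AB)^{1/2}$, the
block is therefore $O(\Delta(S)\|\alpha\|\|\beta\|)$, where
\[
\Delta(S):=(AS)^{\varepsilon}(N/S)^{\sigma}S^{-1/2}(A+S)^{1/2}(B+S)^{1/2}.
\]
Note that $B\le N\le A$.

If $S\le N$, take $\sigma=\varepsilon$. This gives
$\Delta(S)\ll A^{\varepsilon}N(R^{-1/2}+B^{-1/2})$. There are $O(\log A)$ such
blocks. They occur only when $R\le N$, in which case $B^{-1/2}\le A^{1/2}/R$.

If $S>N$, take $\sigma=2$. Since $B+S\le2S$ and $A+S\le2AS/N$, we have
$\Delta(S)\ll(AS)^{\varepsilon}A^{1/2}(N/S)^{3/2}$. The sum over these blocks is
\[
\ll A^{1/2+\varepsilon}\min(1,N/R)=A^{\varepsilon}N\min(B^{-1/2},A^{1/2}/R).
\qedhere
\]
\end{proof}

\subsection{Sums over boxes}

\begin{prop}\label{box}
Fix $\bpsi$, and let $A\ge B\ge C\ge1$ be powers of $2$. For any intervals
$I_1\subset[A,2A)$, $I_2\subset[B,2B)$ and $I_3\subset[C,2C)$,
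\begin{equation}\label{boxbound}
\sum_{a\in I_1}\sum_{b\in I_2}\sum_{c\in I_3}E(a,b,c)
\ll A^{1+\varepsilon}B^{1-1/50}C.
\end{equation}
\end{prop}

\begin{proof}
If $B=1$ then $b=c=1$, and the claim follows from \eqref{fourth} and
\eqref{hdef}. Suppose that $B\ge2$, so that no $\xi_i$ is trivial. All sums
below are over the given box and are subject to $\mu^2(2abc)=1$. Put
\begin{equation*}
R_1:=B^{3/5},\qquad R_2:=A^{3/5},\qquad R_3:=B^{1/25},
\end{equation*}
and write $u_i:=L(1/2,\xi_i)$ and $v_i:=L_{R_i}(\xi_i)$.

\subsubsection{Shortening the $L$-functions}
We have
\begin{equation}\label{telescope}
u_1u_2u_3-v_1v_2v_3=(u_3-v_3)u_1u_2+(u_2-v_2)u_1v_3+(u_1-v_1)v_2v_3.
\end{equation}
In the first term, fix $c$. Then $u_2$ depends only on $a$, and $u_1$ depends
only on $b$. Apply Proposition~\ref{opnorm} with $\alpha_a=u_2$ and
$\beta_b=u_1$. The interval conditions and the conditions $(a,c)=(b,c)=1$ go
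into the supports. By Lemma~\ref{meansquare} and the divisor bound,
\[
\sum_c\|\alpha\|\|\beta\|
\le\Big(\sum_{a,c}u_2^2\Big)^{1/2}\Big(\sum_{b,c}u_1^2\Big)^{1/2}
\ll A^{\varepsilon}(AC)^{1/2}(BC)^{1/2}.
\]
So the first term contributes $O(A^{1+\varepsilon}BC(R_3^{-1/2}+B^{-1/2}))$,
which is acceptable.

In the second term we fix $b$ and argue in the same way with the variables
$(a,c)$. In the third we fix $a$ and use the variables $(b,c)$. The savings
over $A^{1+\varepsilon}BC$ are respectively
\[
R_2^{-1/2}+A^{1/2}/R_2\ll A^{-1/10}\qquad\text{and}\qquad
R_1^{-1/2}+B^{1/2}/R_1\ll B^{-1/10}.
\]
Both are acceptable. It remains to sum
\begin{equation}\label{short}
v_1v_2v_3=\sumf_{r_1\le R_1}\ \sumf_{r_2\le R_2}\ \sumf_{r_3\le R_3}\
\prod_{i=1}^3\frac{\xi_i(r_i)\rho(r_i,\xi_i)}{\sqrt{r_i}}.
\end{equation}

\subsubsection{Off-diagonal terms}
Suppose that $r_2\neq r_3$, and fix $b$ and $c$. We claim that
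\begin{equation}\label{asum}
\sum_a\chi_a(r_2r_3)\rho(r_2,\xi_2)\rho(r_3,\xi_3)
\ll A^{1/2+\varepsilon}(r_2r_3)^{1/4}.
\end{equation}
Fix $a$ modulo $4$, and open the factors $\rho$ by \eqref{LR}, with summation
variables $\ell_2$ and $\ell_3$. The product of the two functions $V$ is
positive and increasing in $a$. It is
$O(\exp(-(\ell_2^2+\ell_3^2)/(6A)))$, since $q_2,q_3\le32A^2$. Now use partial
summation and Lemma~\ref{PV}, with $r=r_2r_3/(r_2,r_3)^2$ and
$g=bc\,\ell_2\ell_3r_2r_3$. Summing over $\ell_2$ and $\ell_3$ proves
\eqref{asum}.

Hence, by Lemma~\ref{meansquare}, the terms of \eqref{short} with $r_2\ne r_3$
contribute
\[
\ll A^{1/2+\varepsilon}(R_2R_3)^{3/4}\sum_{b,c}|v_1|
\ll A^{19/20+\varepsilon}B^{1+3/100}C\ll A^{1+\varepsilon}B^{1-1/50}C.
\]

Next suppose that $r_2=r_3\ne r_1$. Fix $a$ and $c$, and use
$\rho(r_2,\xi_2)\ll A^{\varepsilon}$. The proof of \eqref{asum} shows that the
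sum over $b$ is $O(A^{\varepsilon}B^{1/2}(r_1r_3)^{1/4})$. These terms
contribute
\[
\ll A^{1+\varepsilon}CB^{1/2}\sum_{r_1\le R_1}r_1^{-1/4}
\sum_{r_3\le R_3}r_3^{-3/4}\ll A^{1+\varepsilon}B^{24/25}C.
\]

\subsubsection{Diagonal terms}
Finally let $r_1=r_2=r_3=r$, so that $r\le R_3$. The product
$\xi_1(r)\xi_2(r)\xi_3(r)$ is $1$ if $(r,m(\bxi))=1$, and is $0$ otherwise. Each
$q_i$ is at least $B$. By \eqref{rhoasym}, the diagonal part of \eqref{short} is
\[
\sumf_{\substack{r\le R_3\\ (r,m(\bxi))=1}}\frac{1}{r^{3/2}}
\prod_{i=1}^3\rho(r,\xi_i)
=h(\bxi)+O\big(A^{\varepsilon}(B^{-1/8}+R_3^{-1/2})\big).
\]
Summing over the box proves \eqref{boxbound}.
\end{proof}

\section{Poisson summation in the longest variable}\label{poisson}

Let $\eta$ and $\eta'$ be real primitive characters, let $\nu$ be odd, and put
$Q:=2q(\eta)q(\eta')$. For $\Re w>1$ define
\begin{equation*}
D(w):=\sumf_{\substack{a\equiv\nu\ (8)\\ (a,Q)=1}}
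\frac{L(1/2,\eta\chi_a)L(1/2,\eta'\chi_a)}{a^w}.
\end{equation*}

\begin{prop}\label{second}
There are absolute constants $0<\delta_0\le1/5$ and $\kappa_0\ge1$ such that
$(w-1)^4D(w)$ continues holomorphically to $\Re w>1-\delta_0$, and
\begin{equation*}
(w-1)^4D(w)\ll\big(Q(1+|w|)\big)^{\kappa_0},\qquad 1-\delta_0<\Re w\le2.
\end{equation*}
\end{prop}

\begin{proof}
The parities $\fa$ and $\fa'$ of $\eta\chi_a$ and $\eta'\chi_a$ do not depend
on $a$. Put
\[
G(s):=(1-4s^2)^2\gamma_{\fa}(s)\gamma_{\fa'}(s),\qquad
q_0:=(q(\eta)q(\eta'))^{1/2},\qquad \lambda:=\eta*\eta',
\]
where $*$ is Dirichlet convolution. For any $a\equiv\nu\pmod 8$ coprime to $Q$,
squarefree or not, define
\begin{equation}\label{Sdef}
S(a):=\frac{1}{\pi i}\int_{(1)}G(s)(q_0a)^s
\sum_{n\ge1}\frac{\lambda(n)\chi_a(n)}{n^{1/2+s}}\frac{ds}{s}.
\end{equation}
For squarefree $a$, the function multiplying $ds/s$ is even by the functional
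equation. It is also entire, because $(1-4s^2)^2$ cancels any poles arising
from trivial characters. Hence $S(a)=L(1/2,\eta\chi_a)L(1/2,\eta'\chi_a)$ for
such $a$. M\"obius inversion gives
\begin{equation}\label{mobius}
D(w)=\sum_{(\ell,Q)=1}\mu(\ell)D_\ell(w),\qquad
D_\ell(w):=\sum_{\substack{a\equiv\nu\ (8)\\ (a,Q)=1}}
\frac{S(\ell^2a)}{(\ell^2a)^w}.
\end{equation}
The next estimate shows that this rearrangement is absolutely convergent for
$\Re w>1$.

\subsection{A bound to the right of $\Re w=1$}
Write $\ell^2a=a_0k^2$ with $a_0$ squarefree, so that $\ell\mid k$. The series
over $n$ in $S(a_0k^2)$ is
$L^{(k)}(1/2+s,\eta\chi_{a_0})L^{(k)}(1/2+s,\eta'\chi_{a_0})$. Fix
$0<\tau\le1/4$ and move the contour to $\Re s=\tau/2$. No pole is crossed. The
removed Euler factors are $O_\tau(k^{\tau/2})$. By H\"older's inequality and
\eqref{fourth},
\[
\sumf_{\substack{a_0\le A\\ (a_0,Q)=1}}
|L(1/2+s,\eta\chi_{a_0})L(1/2+s,\eta'\chi_{a_0})|
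\ll_\tau Q(1+|s|)A^{1+\tau/4}.
\]
Since $G$ decays exponentially, we obtain
\begin{equation}\label{right}
D_\ell(w)\ll_\tau Q^2\sum_{\ell\mid k}k^{-2}\ll Q^2\ell^{-2},
\qquad \Re w\ge1+\tau.
\end{equation}

\subsection{Continuation of $D_\ell$}
We now show that $(w-1)^4D_\ell(w)$ is holomorphic for $\Re w>4/5$, and that
for an absolute constant $\kappa\ge4$,
\begin{equation}\label{left}
(w-1)^4D_\ell(w)\ll\big(Q\ell(1+|w|)\big)^{\kappa},\qquad 4/5<\Re w\le3.
\end{equation}

Start with $\Re w=3$. Insert \eqref{Sdef} and put $z=w-s$. This gives
\begin{equation}\label{Dint}
D_\ell(w)=\frac{1}{\pi i}\int_{(2)}G(w-z)q_0^{w-z}\ell^{-2z}
Z(1/2+w-z,z)\frac{dz}{w-z},
\end{equation}
where
\[
Z(u,z):=\sum_{(n,\ell)=1}\ \sum_{\substack{a\equiv\nu\ (8)\\ (a,Q)=1}}
\frac{\lambda(n)\chi_a(n)}{n^ua^z}.
\]
Write $n=2^irk^2$, with $r$ and $k$ odd and $r$ squarefree. We apply quadratic
reciprocity, and detect the class of $a$ with the characters in $\Psi$. Then
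\begin{equation}\label{Zexp}
Z(u,z)=\frac{\Lambda(u)}{4}\sum_{\psi\in\Psi}\psi(\nu)
\sum_{(k,2\ell)=1}\ \sumf_{(r,2\ell)=1}
(-1)^{\frac{(r-1)(\nu-1)}{4}}\frac{\lambda(rk^2)}{(rk^2)^u}
L^{(Qk)}(z,\psi\chi_r).
\end{equation}
Here $\Lambda(u):=\sum_{i\ge0}\lambda(2^i)(-1)^{i(\nu^2-1)/8}2^{-iu}$ is
holomorphic and bounded for $\Re u\ge3/10$.

For $-1\le x=\Re z\le2$, the convexity bound gives
\[
(z-1)L^{(Qk)}(z,\psi\chi_r)
\ll(Qk)^{\max(0,-x)+\varepsilon}r^{(2-x)/2}(1+|z|)^3.
\]
In \eqref{Dint} we have $\Re u=7/2-x$, so \eqref{Zexp} converges absolutely
throughout this strip. Move the contour to $\Re z=-1$. The only pole is at
$z=1$, and it comes from the terms with $r=1$ and $\psi$ trivial.

\subsubsection{The residue}
The pole contributes a constant multiple of
\[
\frac{G(w-1)q_0^{w-1}\Lambda(w-1/2)}{\ell^2(w-1)}
\sum_{(k,2\ell)=1}\frac{\lambda(k^2)}{k^{2w-1}}
\prod_{p\mid Qk}\Big(1-\frac1p\Big).
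\]
We have $\lambda(p^2)=2+\eta\eta'(p)$ for $p\nmid Q$. So the sum over $k$ is
$\zeta(2w-1)^2L(2w-1,\eta\eta')$ times an Euler product. For $\Re w>4/5$, the
factors of this product are $1+O(p^{-6/5})$ when $p\nmid Q\ell$, and are $O(1)$
otherwise. Thus the residue has a pole of order at most $4$ at $w=1$, has no
other pole in $\Re w>4/5$, and satisfies \eqref{left}.

\subsubsection{The dual sum}
On $\Re z=-1$, the functional equation for $\psi\chi_r$ gives
\[
L^{(Qk)}(z,\psi\chi_r)=(q(\psi)r)^{1/2-z}\,\Xi(z)
\sum_{e\mid Qk}\frac{\mu(e)}{e^z}\sum_{j\ge1}\frac{\psi(ej)\chi_r(ej)}{j^{1-z}}.
\]
The gamma quotient $\Xi(z)\ll(1+|z|)^{3/2}$ depends only on $\psi$ and on $r$
modulo $4$. Substitute this into \eqref{Zexp} with $u=1/2+w-z$. The total power
of $r$ is $r^{-w}$.

Fix $\psi$, $k$, $e$ and $j$, and detect the class of $r$ modulo $4$ by
characters. The sum over $r$ becomes a linear combination of the series
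\[
\sumf_r\frac{\lambda(rk^2)\omega(r)}{r^w}
=\prod_{p\nmid k}\Big(1+\frac{\lambda(p)\omega(p)}{p^w}\Big)
\prod_{p^i\parallel k}\Big(\lambda(p^{2i})
+\frac{\lambda(p^{2i+1})\omega(p)}{p^w}\Big),
\]
where $\omega$ is one of two real characters modulo $4ej\ell$. The right side
is $L(w,\eta\omega)L(w,\eta'\omega)$ times a function that is holomorphic and
$O(k^{\varepsilon})$ for $\Re w>4/5$. After multiplication by $(w-1)^2$ it is
holomorphic there. By the convexity bound it is then
\[
\ll k^{\varepsilon}(Qej\ell)^{1/2}(1+|w|)^3,\qquad 4/5<\Re w\le3.
\]
In this region $|k^{-2u}|\le k^{-4}$, $|e^{-z}|=e\le Qk$ and
$|j^{z-1}|=j^{-2}$. So the sums over $k$, $e$ and $j$ converge absolutely and
locally uniformly in $w$. The integral over $z$ converges as well, since
$\Re(w-z)>9/5$ and $G(w-z)$ decays exponentially. Every factor is polynomially
bounded in $Q$, $\ell$ and $1+|w|$. This proves \eqref{left}.

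\subsection{Summing over $\ell$}
Apply Lemma~\ref{threelines} to $(w-1)^4D_\ell(w)$, with $\delta=1/5$,
$\theta=2$, $T=\ell$ and $U\asymp Q^{\kappa}$. Its hypotheses are \eqref{left}
and the case $\tau=\delta'$ of \eqref{right}. We obtain
\[
(w-1)^4D_\ell(w)\ll\big(Q(1+|w|)\big)^{\kappa}\ell^{-1},
\qquad 1-\delta'<\Re w\le2.
\]
Now apply the lemma again to $\ell(w-1)^4D_\ell(w)$, with $\delta'$ in place of
$\delta$ and with $\theta=1$. The second hypothesis again follows from
\eqref{right}. This gives an absolute constant $\delta_0>0$ such that
\[
(w-1)^4D_\ell(w)\ll\big(Q(1+|w|)\big)^{\kappa}\ell^{-3/2},
\qquad 1-\delta_0<\Re w\le2.
\]
The proposition follows on summing over $\ell$ in \eqref{mobius}.
\end{proof}

\section{The diagonal Dirichlet series}\label{diagonal}

Let $\mathcal{T}^*\subset\mathcal{T}$ be the set of triples with $(q_1,q_2)=1$.
In terms of \eqref{param}, this means that $c=1$ and that at least one of
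$\psi_1$ and $\psi_2$ is trivial. For these triples $m(\bxi)=q_1q_2$. Define
\begin{equation*}
H(w):=\sum_{\bxi\in\mathcal{T}}\frac{h(\bxi)}{m(\bxi)^w},\qquad
H^*(w):=\sum_{\bxi\in\mathcal{T}^*}\frac{h(\bxi)}{m(\bxi)^w}.
\end{equation*}

Let $\bs=(s_1,s_2,s_3)$, and let $\mathcal{D}$ denote
$\partial_{s_1}\partial_{s_2}\partial_{s_3}$ followed by evaluation at
$\bs=\boldsymbol{0}$. Summing over $r$ in \eqref{hdef} gives
\begin{equation}\label{hD}
h(\bxi)=\mathcal{D}\Big(F(\bxi;\bs)\prod_{i=1}^3g_{\fa_i}(s_i)\Big),
\end{equation}
where
\[
F(\bxi;\bs):=\prod_{p\nmid m(\bxi)}\big(1+p^{-3/2-s_1-s_2-s_3}\big)
\prod_{i=1}^3f_{s_i}(q_i).
\]
Put $t_j:=\frac12\sum_{i\ne j}s_i$. Let $\Omega$ be the region given by
$\Re w>4/5$ and $|s_i|<1/100$.

\begin{lemma}\label{hone}
Fix $\bpsi$, $b$ and $c$ with $\mu^2(2bc)=1$, and let $\bxi$ be as in
\eqref{param}. The function
\[
(w-1)^3\sumf_{(a,2bc)=1}h(\bxi)a^{-w}
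\]
is holomorphic for $\Re w>4/5$, and is $\ll(bc(1+|w|))^{O(1)}$ for
$4/5<\Re w\le2$.
\end{lemma}

\begin{proof}
Fix $a$ modulo $4$, which fixes the parities in \eqref{hD}. The part of
$F(\bxi;\bs)$ that depends on $a$ is the multiplicative function
\[
a^{t_1}\prod_{p\mid a}
\frac{(1-p^{-1-2s_2})(1-p^{-1-2s_3})}{1+p^{-3/2-s_1-s_2-s_3}}.
\]
So $\sum_aF(\bxi;\bs)a^{-w}$ is a linear combination of $\zeta(w-t_1)$ and
$L(w-t_1,\psi_{-4})$, with coefficients that are holomorphic and $O(bc)$ on
$\Omega$. Since $t_1$ does not involve $s_1$, the operator $\mathcal{D}$
differentiates $\zeta$ at most twice.
\end{proof}

\begin{lemma}\label{hall}
The series $H(w)$ is $6$-regular and $H^*(w)$ is $5$-regular. Moreover
\begin{align*}
\lim_{w\to1}(w-1)^6H(w)&=\frac74\prod_p\Big(1-\frac1p\Big)^3\mathfrak{e}_p,\\
\lim_{w\to1}(w-1)^5H^*(w)&=\frac12\prod_p\Big(1-\frac1p\Big)^2
\Big(1+\frac{1}{p^{3/2}}+\frac2p\Big(1-\frac1p\Big)^2\Big).
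\end{align*}
\end{lemma}

\begin{proof}
Put $g^{\pm}:=(g_0\pm g_1)/2$. Then $g_{\fa_i}=g^++\xi_i(-1)g^-$, with
$g^+(0)=1$ and $g^-(0)=0$. For $\Re w$ large, \eqref{hD} gives
\[
H(w)=\sum_{J\subset\{1,2,3\}}\mathcal{D}
\Big(H_J(w;\bs)\prod_{i\in J}g^-(s_i)\prod_{i\notin J}g^+(s_i)\Big),
\]
where
\[
H_J(w;\bs):=\sum_{\bxi\in\mathcal{T}}\frac{F(\bxi;\bs)}{m(\bxi)^w}
\prod_{i\in J}\xi_i(-1).
\]
This series is an Euler product. An odd prime divides at most one of $a$, $b$
and $c$, so its factor is
\begin{equation}\label{euler}
1+p^{-3/2-s_1-s_2-s_3}
+\sum_{j=1}^3\frac{\omega_{J,j}(p)}{p^{w-t_j}}\prod_{i\ne j}(1-p^{-1-2s_i}).
\end{equation}
Here $\omega_{J,j}$ is trivial if $|J\setminus\{j\}|$ is even, and is
$\psi_{-4}$ otherwise. The factor at $2$ is a finite sum over the $16$ triples
$\bpsi$. Therefore
\[
H_J(w;\bs)=\mathcal{A}_J(w;\bs)\prod_{j=1}^3L(w-t_j,\omega_{J,j}),
\]
where $\mathcal{A}_J$ is holomorphic and bounded on $\Omega$.

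For $i\in J$, a non-zero term arises only if $\partial_{s_i}$ falls on
$g^-(s_i)$. So the contribution of $J$ is $(6-|J|)$-regular. A pole of order $6$
occurs only when $J=\emptyset$ and all three derivatives fall on the polar
parts of the zeta functions. Writing $\partial_j$ for $\partial/\partial t_j$,
we have
\[
\partial_{s_1}\partial_{s_2}\partial_{s_3}
=\tfrac18(\partial_2+\partial_3)(\partial_3+\partial_1)(\partial_1+\partial_2)
=\tfrac18\Big(\sum_{i\ne j}\partial_i^2\partial_j
+2\partial_1\partial_2\partial_3\Big).
\]
Hence
\[
\mathcal{D}\prod_{j=1}^3\frac{1}{w-1-t_j}
=\frac{6\cdot2+2}{8(w-1)^6}=\frac{7}{4(w-1)^6}.
\]

It remains to find $\mathcal{A}_{\emptyset}(1;\boldsymbol{0})$. At this point
\eqref{euler} equals $\mathfrak{e}_p$. At the prime $2$, the trivial triple
contributes $1+2^{-3/2}$. There are three triples with $m(\bpsi)=4$ and six with
$m(\bpsi)=8$, each having two non-trivial entries. There are six with
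$m(\bpsi)=16$, each having three. The factor at $2$ is thus
\[
1+2^{-3/2}+\frac34\cdot\frac14+\frac68\cdot\frac14+\frac6{16}\cdot\frac18
=\mathfrak{e}_2.
\]
This proves the assertions about $H$.

For $H^*$, the term $j=3$ is absent from \eqref{euler}. The contribution of $J$
is now $(5-|J|)$-regular, and
\[
\mathcal{D}\prod_{j=1}^2\frac{1}{w-1-t_j}=\frac{2+2}{8(w-1)^5}.
\]
For $J=\emptyset$, the factor at $2$ takes the value
$1+2^{-3/2}+2(\frac14+\frac28)\cdot\frac14$ at $(1;\boldsymbol{0})$. This agrees
with the stated product.
\end{proof}

\section{Endgame}\label{endgame}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{pairthm}]
We first show that the series
\begin{equation}\label{difference}
\sum_{\bxi\in\mathcal{T}}\frac{\mathcal{L}(\bxi)-h(\bxi)}{m(\bxi)^w}
=\sum_{\bpsi}\frac{1}{m(\bpsi)^w}\sum_{a,b,c}\frac{E(a,b,c)}{(abc)^w}
\end{equation}
is $4$-regular, and that the same holds with $\mathcal{T}^*$ in place of
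$\mathcal{T}$. By \eqref{Lsquare} and \eqref{hdef}, both series converge
absolutely for $\Re w>1$.

Fix $\bpsi$. Split the inner sum into boxes $a\sim A$, $b\sim B$, $c\sim C$,
where $A$, $B$ and $C$ are powers of $2$. In each box, call the variable with
the largest dyadic range the \emph{long} variable, breaking ties
alphabetically. Group together the boxes that have the same long variable and
the same ranges for the other two. After permuting the variables and the
entries of $\bpsi$, each group takes the form
\[
\mathcal{G}(w)=\sum_{b\sim B}\sum_{c\sim C}\sum_{a\ge A_0}
\frac{E(a,b,c)}{(abc)^w},\qquad B\ge C,\quad A_0\in\{B,2B\}.
\]
Each pair $(B,C)$ occurs $O(1)$ times. In the original labelling, $c$ is never
long when $c=1$. So the sum over $\mathcal{T}^*$ is made up of some of these
same groups.

We have two bounds for $\mathcal{G}$. First, let $\tau>0$ be fixed. Apply
Proposition~\ref{box} with $\varepsilon=\tau/2$, use partial summation in all
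three variables, and sum over $A\ge A_0$. This gives
\begin{equation}\label{Gright}
\mathcal{G}(w)\ll_\tau B^{-1/50}(1+|w|)^3,\qquad 1+\tau\le\Re w\le2.
\end{equation}

Second, for fixed $b$ and $c$ with $\mu^2(2bc)=1$, the sum of $E(a,b,c)a^{-w}$
over $a\ge A_0$ equals
\[
L(1/2,\psi_1\chi_{bc})\sumf_{(a,2bc)=1}
\frac{L(1/2,\xi_2)L(1/2,\xi_3)}{a^w}
-\sumf_{(a,2bc)=1}\frac{h(\bxi)}{a^w}-\sum_{a<A_0}\frac{E(a,b,c)}{a^w}.
\]
Proposition~\ref{second} applies to the first series, with $\eta=\psi_2\chi_c$
and $\eta'=\psi_3\chi_b$, in each odd class modulo $8$. Lemma~\ref{hone} applies
to the second. The last sum is finite. By the convexity bound, both it and
$L(1/2,\psi_1\chi_{bc})$ are $\ll B^{O(1)}$. Hence $(w-1)^4\mathcal{G}(w)$ is
holomorphic for $\Re w>1-\delta_0$, and for an absolute constant $\kappa\ge7$,
\begin{equation}\label{Gleft}
(w-1)^4\mathcal{G}(w)\ll\big(B(1+|w|)\big)^{\kappa},\qquad
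1-\delta_0<\Re w\le2.
\end{equation}

Apply Lemma~\ref{threelines} with $\delta=\delta_0$, $\theta=1/50$ and $T=B$,
taking $\tau=\delta'$ in \eqref{Gright}. The constant $\delta'$ is absolute, and
\[
(w-1)^4\mathcal{G}(w)\ll B^{-1/100}(1+|w|)^{\kappa},\qquad
1-\delta'<\Re w\le2.
\]
This is summable over the powers of two $C\le B$. So \eqref{difference} and its
analogue for $\mathcal{T}^*$ are $4$-regular.

Every degenerate triple is a permutation of some $(1,\chi,\chi)$, and has
$m(\bxi)=q(\chi)$. The series $\sum_\chi L(1/2,\chi)^2q(\chi)^{-w}$ is
$4$-regular, by Proposition~\ref{second} with $\eta=\eta'\in\Psi$. It now
follows from \eqref{dictionary} that
\[
\sum_{K\text{ biquadratic}}\frac{\zeta_K(1/2)}{(\disc K)^{w/2}}
-\frac{\zeta(1/2)}{6}H(w)
\]
is $4$-regular. By Lemma~\ref{hall}, the series over $K$ is $6$-regular, with
leading Laurent coefficient
\[
\frac{7\,\zeta(1/2)}{24}\prod_p\Big(1-\frac1p\Big)^3\mathfrak{e}_p\neq0.
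\]
Apply Lemma~\ref{tauber} with $Y=X^{1/2}$. Its mean square hypothesis follows
from \eqref{Lsquare}. The coefficient of $X^{1/2}(\log X)^5$ is the last
constant divided by $5!\cdot2^5$. This proves Theorem~\ref{mainthm}.

The non-degenerate triples in $\mathcal{T}^*$ correspond bijectively to the
ordered pairs $(D_1,D_2)$ of coprime fundamental discriminants, with
$m(\bxi)=|D_1D_2|$. So the Dirichlet series for Theorem~\ref{pairthm} differs
from $\zeta(1/2)H^*(w)$ by a $4$-regular series. That theorem follows from
Lemmas~\ref{hall} and~\ref{tauber} in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cliquethm}]
Baluyot and Pratt \cite[Theorem~1.1]{BP} proved that, for large $X$, more than
$9\%$ of the primes $p\le X$ with $p\equiv1\pmod8$ satisfy
$L(1/2,\chi_p)\ne0$. Hence there is an $A$ with $X/100\le A\le X$ such that the
set $\mathcal{P}$ of these primes with $p\sim A$ has size $\gg A/\log A$. Join
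distinct $p,p'\in\mathcal{P}$ by an edge when $L(1/2,\chi_{pp'})\ne0$. It
suffices to find enough complete subgraphs on $k$ vertices.

We claim that if $\mathcal{S}\subset\mathcal{P}$ and
$|\mathcal{S}|\ge A^{19/20}$, then
\begin{equation}\label{edges}
\#\{(p,p')\in\mathcal{S}^2:\ p\text{ and }p'\text{ are joined}\}
\gg|\mathcal{S}|^4A^{-2-\varepsilon}.
\end{equation}
Put $R:=A^{1/5}$ and $y_p:=\frac12(\log(p/R)+g_0'(0))$, so that
$y_p\asymp\log A$. For $p\ne p'$ and $r\le R$, \eqref{rhoasym} gives
\[
\rho(r,\chi_{pp'})=y_p+y_{p'}+\log(R/r)+O(r^{1/4}A^{-1/4+\varepsilon}).
\]
Therefore
\begin{equation}\label{kernel}
\frac{L_R(\chi_{pp'})}{y_p+y_{p'}}
=\sumf_{r\le R}\frac{\chi_p(r)\chi_{p'}(r)}{\sqrt r}
\Big(1+\frac{\log(R/r)}{y_p+y_{p'}}\Big)+O(A^{-1/10+\varepsilon}).
\end{equation}
We have
\begin{equation}\label{laplace}
\frac{1}{y_p+y_{p'}}=\int_0^\infty e^{-ty_p}e^{-ty_{p'}}\,dt.
\end{equation}
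So each term of the sum in \eqref{kernel} is a positive semidefinite kernel in
$(p,p')$. On summing over all $(p,p')\in\mathcal{S}^2$, every $r$ makes a
non-negative contribution, and $r=1$ contributes at least $|\mathcal{S}|^2$. The
pairs with $p=p'$ account for $O(|\mathcal{S}|R^{1/2})$ of the total.

By \eqref{laplace} and Proposition~\ref{opnorm}, with
$\alpha_p=\beta_p=e^{-ty_p}$ on $\mathcal{S}$, replacing $L_R(\chi_{pp'})$ by
$L(1/2,\chi_{pp'})$ costs $O(A^{9/10+\varepsilon}|\mathcal{S}|)$. All these
errors are $o(|\mathcal{S}|^2)$. For large $A$ we conclude that
\[
\sum_{\substack{p,p'\in\mathcal{S}\\ p\ne p'}}
\frac{L(1/2,\chi_{pp'})}{y_p+y_{p'}}\ge\frac12|\mathcal{S}|^2.
\]
Cauchy--Schwarz and Lemma~\ref{meansquare} now give \eqref{edges}.

We finish with the standard greedy argument for locally dense graphs. Fix
$\tau>0$ with $5^k\tau\le1/20$, and let $A$ be large in terms of $\tau$. Suppose
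that $A^{-1/20}\le\sigma\le A^{-\tau}$ and $|\mathcal{S}|\ge\sigma A$. By
\eqref{edges} with $\varepsilon=\tau/2$, there are at least $2\sigma^5A^2$
joined ordered pairs in $\mathcal{S}$. Since $|\mathcal{S}|\le A$, at least
$\sigma^5A$ vertices of $\mathcal{S}$ have at least $\sigma^5A$ neighbours in
$\mathcal{S}$.

Start with $\mathcal{S}=\mathcal{P}$ and $\sigma=A^{-\tau}$. Choose one of these
vertices, replace $\mathcal{S}$ by its set of neighbours in $\mathcal{S}$, and
replace $\sigma$ by $\sigma^5$. Doing this $k$ times produces at least
$A^{k-k5^k\tau}$ ordered $k$-tuples of pairwise joined primes. The theorem
follows on taking $\tau$ small in terms of $k$ and $\varepsilon$.
\end{proof}

\end{document}
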